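\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{de}[lem]{Definition}
\newtheorem{observation}[lem]{Observation}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Infinite words with bounded privileged length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{privileged words, complete return words, palindromic length, periodicity, factor complexity}
\subjclass[2020]{68R15}

\begin{abstract}
We prove that an infinite word is ultimately periodic if and only if each of its factors is a product of a bounded number of privileged words. This settles the privileged counterpart of a conjecture of Frid, Puzynina, and Zamboni, who treated power-free words. The statement remains true if palindromes, pseudopalindromes, and powers are admitted together with privileged words. Prefixes behave differently. Their privileged length is unbounded in every aperiodic word that is uniformly recurrent or has linear factor complexity, but it is at most $5$ in some aperiodic binary words whose complexity is arbitrarily close to linear.
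\end{abstract}
\maketitle

\section{Introduction}

Privileged words are obtained from letters by repeatedly taking complete return words. They were introduced by Kellendonk, Lenz, and Savinien~\cite{KLS} and studied further by Peltom\"aki~\cite{Pe}. In a rich word they coincide with palindromes, but in general neither of the two classes contains the other. Frid, Puzynina, and Zamboni~\cite{FPZ} defined the palindromic length of a word as the least number of palindromes whose product is this word, and they defined the privileged length in the same way. They conjectured that every aperiodic infinite word has factors of arbitrarily large palindromic length. The conjecture was confirmed for Sturmian words by Frid~\cite{Fr} and in general by Rukavicka~\cite{Ru}. A similar theorem for factorizations into squares appeared recently in~\cite{Sq}.

Much less has been known about the privileged length. It is shown in~\cite{FPZ} that it is unbounded on the prefixes of a $k$-power-free word. The authors point out there that their result for a wider class of words depends on properties of palindromes and does not extend directly to privileged words. As far as we know, the question whether an aperiodic word can have factors of bounded privileged length has remained open since then. One difficulty is that a privileged word is constrained only by its borders, which may be very short compared with the word itself.

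In this paper we answer the question. Section~\ref{prelim} fixes notation and collects the basic properties of privileged words. In Section~\ref{predict} we introduce predictable languages and describe what happens when a language is not predictable. The main result is Theorem~\ref{main} in Section~\ref{charact}: the privileged length of factors is bounded precisely for ultimately periodic words. The theorem allows palindromes, pseudopalindromes, and powers to be mixed with privileged words, so it also contains the theorem of Rukavicka, which is not used in the proof. Section~\ref{prefixes} deals with prefixes. For the palindromic length, a bound on prefixes implies a bound on all factors by a result of Saarela~\cite{Sa}. For the privileged length this turns out to be false. Theorems~\ref{positive} and~\ref{negative} show that linear factor complexity is the exact threshold up to which a bound on prefixes forces ultimate periodicity.

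\section{Preliminaries}\label{prelim}

Let $\A$ be a finite alphabet and $\N=\{0,1,2,\ldots\}$. The empty word is denoted by $\epsilon$ and the reversal of a finite word $w$ by $\overline w$. For an infinite word $\uu=u_0u_1u_2\cdots$ we put
$$\uu[m,n)=u_m\cdots u_{n-1}\qquad\text{and}\qquad T^n\uu=u_nu_{n+1}\cdots .$$
An \emph{occurrence} of $w$ in $\uu$ is an index $n$ such that $w$ is a prefix of $T^n\uu$. The set of factors of $\uu$ is denoted by $\LL(\uu)$, and the \emph{factor complexity} $\C_\uu(n)$ counts those of length $n$.

The word $\uu$ is \emph{aperiodic} if it is not ultimately periodic, that is, if its suffixes $T^n\uu$ are pairwise distinct. It is \emph{recurrent} if every factor occurs infinitely often. For this it suffices that arbitrarily long prefixes of $\uu$ occur at least twice. It is \emph{uniformly recurrent} if every factor occurs in all sufficiently long factors.

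By a \emph{recurrent language} we mean a set $L\subset\A^*$ that contains a non-empty word, is closed under taking factors, and contains for any $x,y\in L$ a word of the form $xzy$. Each word of such a language can be extended within $L$ in both directions. If $\uu$ is recurrent, then $\LL(\uu)$ is a recurrent language. If $L$ is a recurrent language, then so is $\overline L=\{\overline w\mid w\in L\}$. A word $w\in L$ is \emph{right special} if $wa\in L$ for at least two letters $a$. Writing $\C_L(n)$ for the number of words of length $n$ in $L$, we have
\begin{equation}\label{special}
\C_L(n+1)-\C_L(n)\ \geq\ \#\{w\in L\mid |w|=n,\ w\text{ is right special}\}.
\end{equation}

A \emph{complete return word} of a non-empty word $p$ is a word that contains exactly two occurrences of $p$, one as a prefix and one as a suffix.

\begin{de}[\cite{KLS,FPZ}]
The empty word and the letters are \emph{privileged}. A longer word is privileged if it is a complete return word of a non-empty privileged word. The \emph{privileged length} of $w$ is the least $k$ such that $w$ is a product of $k$ privileged words.
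\end{de}

For example, all words $0^n$ are privileged, and so is $00101100$. The following properties are standard, see~\cite{KLS,Pe,FPZ}. We include the short proofs.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item[1.] The reversal of a privileged word is privileged.
\item[2.] If $p$ and $q$ are privileged, then $p$ is a prefix of $q$ if and only if $p$ is a suffix of $q$.
\item[3.] The longest privileged suffix of a non-empty word $w$ occurs in $w$ exactly once.
\item[4.] Each word of a recurrent language $L$ is a suffix of a privileged word of $L$, and also a prefix of a privileged word of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement 1 follows by induction on the length.

For statement 2, we show by induction on $|q|$ that a non-empty proper privileged prefix $p$ of $q$ is a suffix of $q$. Let $q$ be a complete return word of a privileged word $q'$. If $|p|>|q'|$, then $q'$ is a suffix of $p$ by the induction hypothesis, and $q'$ occurs three times in $q$. Hence $p$ is a prefix of $q'$. By the induction hypothesis it is a suffix of $q'$, and so of $q$. The converse follows from statement 1.

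If a non-empty privileged suffix $p$ of $w$ occurs at least twice, then the suffix of $w$ starting at the last but one occurrence of $p$ is a longer privileged word. This proves statement 3.

Finally, let $v\in L$ be non-empty. Put $v_0=v$ and choose $v_{i+1}=v_iz_iv_i\in L$. By statement 3, the longest privileged suffix of $v_{i+1}$ is longer than that of $v_i$. For large $i$ it therefore ends with $v$. The claim on prefixes follows by passing to $\overline L$.
\end{proof}

Let $\Theta$ be an involutory antimorphism of $\A^*$, that is, the reversal composed with an involution of the alphabet. There are finitely many such maps. A word $w$ with $\Theta(w)=w$ is a \emph{$\Theta$-palindrome}, or a pseudopalindrome. Ordinary palindromes are a special case. A \emph{power} is a word $z^j$ with $j\geq2$.

\begin{de}
A \emph{block} is a non-empty word that is privileged, or a $\Theta$-palindrome for some $\Theta$, or a power. The \emph{block length} of $w$ is the least $k$ such that $w$ is a product of $k$ blocks.
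\end{de}

Thus there are finitely many \emph{kinds} of blocks: privileged words, powers, and one kind for each $\Theta$. Each kind is closed under reversal, so $w$ and $\overline w$ have the same block length. The block length never exceeds the privileged length or the palindromic length.

As in~\cite{FPZ}, we follow the positions of $\uu$ that can be reached by a given number of steps. For $S\subset\N$ we put
$$S^+=S\cup\{n\in\N\mid \uu[m,n)\text{ is a block for some } m\in S,\ m<n\}.$$
The prefix $\uu[0,n)$ has block length at most $k$ if and only if $n$ belongs to the set obtained from $\{0\}$ by applying $S\mapsto S^+$ exactly $k$ times.

\begin{lem}\label{koenig}\leavevmode
\begin{enumerate}
\item[1.] If infinitely many prefixes of $\uu$ are blocks, then $\uu$ is recurrent.
\item[2.] If the block length of the prefixes of $\uu$ is bounded, then $\uu$ has a recurrent suffix.
\end{enumerate}
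\end{lem}

\begin{proof}
In statement 1, infinitely many of the blocks are of the same kind. If they are privileged, or $\Theta$-palindromes for a fixed $\Theta$, then each of them is a suffix of the longer ones. If they are powers $z^j$, then the prefix $z^{j-1}$ occurs twice, and its length is at least half that of $z^j$. In all cases arbitrarily long prefixes of $\uu$ occur twice.

If no suffix of $\uu$ is recurrent, then by statement 1 the set $S^+$ is finite whenever $S$ is finite. So for each $k$ only finitely many prefixes have block length at most $k$. This proves statement 2.
\end{proof}

\section{Predictable languages}\label{predict}

In this section we separate the languages in which any admissible continuation can be forced by a suitable past from those in which some continuation can always be avoided. Words that determine their continuation play a similar role in Hochman's study of determinism~\cite{Ho}. For uniformly recurrent words, the property below is a symbolic form of the fact that minimal maps are almost one-to-one~\cite{KST}. We need no results from these two papers.

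\begin{de}
A recurrent language $L$ is \emph{right predictable} if for every $va\in L$ with $a\in\A$ there is a word $z$ such that $zva\in L$ and $zv$ is not right special. It is \emph{predictable} if both $L$ and $\overline L$ are right predictable.
\end{de}

\begin{lem}\label{force}
Let $L$ be predictable and $xy\in L$.
\begin{enumerate}
\item[1.] There is $X\in L$ with the suffix $x$ such that $y$ is the only word of length $|y|$ satisfying $Xy\in L$.
\item[2.] There is $Y\in L$ with the prefix $y$ such that $x$ is the only word of length $|x|$ satisfying $xY\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove statement 1 by induction on $|y|$. For $y=\epsilon$ take $X=x$. Let $y=y'a$ with $a\in\A$. Choose $z$ such that $zxy'a\in L$ and $zxy'$ is not right special. The induction hypothesis, applied to the pair $zx,y'$, gives a word $X$ with the suffix $zx$ whose only continuation of length $|y'|$ is $y'$. The next letter is then necessarily $a$. Statement 2 is statement 1 for $\overline L$.
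\end{proof}

\begin{prop}\label{dichotomy}
Let $L$ be a recurrent language that is not predictable. Then the following statements hold.
\begin{enumerate}
\item[1.] There is an infinite word $\zz$ with no recurrent suffix such that $\LL(\zz)\subset L$ or $\LL(\zz)\subset\overline L$.
\item[2.] Some word of $L$ is absent from arbitrarily long words of $L$.
\item[3.] $\C_L(n)/n\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The three statements are unchanged when $L$ is replaced with $\overline L$. So we may assume that $L$ is not right predictable. Fix $va\in L$ such that $zv$ is right special whenever $zva\in L$.

Every $x\in L$ has an extension $xb\in L$, with $b\in\A$, that does not end with $va$. Indeed, take any extension of $x$ by a letter. If it ends with $va$, then $x$ is right special and we may take another letter. Consequently, a word of $L$ can be extended to the right by any number of letters without creating a new occurrence of $va$. Since $L$ is recurrent, it can then be extended further, up to the next occurrence of $va$.

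Alternating these two operations, we construct an infinite word $\zz$ with $\LL(\zz)\subset L$ in which $va$ occurs infinitely often and the distances between its consecutive occurrences tend to infinity. This gives statement 2. A word containing two occurrences of $va$ occurs in $\zz$ only finitely often, and every suffix of $\zz$ contains such a word. This gives statement 1.

The language $L$ contains infinitely many complete return words of $va$, and none of them is a suffix of another one. Take $K$ of them. For each sufficiently large $n$, extend them to the left within $L$ to the length $n+1$. We obtain $K$ distinct words of the form $zva$, and hence $K$ right special words $zv$ of length $n$. By~\eqref{special}, we have $\C_L(n+1)-\C_L(n)\to\infty$, and statement 3 follows.
\end{proof}

\section{Characterization of words with bounded privileged length}\label{charact}

This section is devoted to the following theorem.

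\begin{thm}\label{main}
For an infinite word $\uu$ over a finite alphabet, the following statements are equivalent:
\begin{enumerate}
\item[1.] $\uu$ is ultimately periodic,
\item[2.] the privileged length of the factors of $\uu$ is bounded,
\item[3.] the block length of the factors of $\uu$ is bounded.
\end{enumerate}
\end{thm}

The palindromic length gives no such equivalence, since it is unbounded on the factors of some periodic words, such as $(110100)^\omega$, see~\cite{FPZ}.

The main step is to show that, when the language is predictable, a bounded number of blocks can reach only a nowhere dense set of positions. The proof for squares in~\cite{Sq} follows a related plan: it passes to a recurrent suffix and then finds two factors whose occurrences cannot be joined by a short factorization.

Up to the end of the proof of Lemma~\ref{step}, we fix an aperiodic recurrent word $\uu$ whose language $L=\LL(\uu)$ is predictable. A \emph{context} is a pair $(x,y)$ with $xy\in L$. A position $n\in\N$ \emph{has the context} $(x,y)$ if $x$ is a suffix of $\uu[0,n)$ and $y$ is a prefix of $T^n\uu$. A context $(x',y')$ \emph{refines} $(x,y)$ if $x$ is a suffix of $x'$ and $y$ is a prefix of $y'$.

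\begin{de}
A set $S\subset\N$ \emph{misses} a context if no element of $S$ has this context. The set $S$ is \emph{sparse} if every context has a refinement missed by $S$.
\end{de}

\begin{observation}\label{sparse}\leavevmode
\begin{enumerate}
\item[1.] Finite sets, subsets of sparse sets, and finite unions of sparse sets are sparse.
\item[2.] If $S$ is sparse, then so is $S+i$ for every $i\in\N$.
\item[3.] The set $\N$ is not sparse.
\end{enumerate}
\end{observation}

\begin{proof}
A finite set misses every context $(x,y)$ with $x$ long enough. For a finite union we refine successively. The claim on subsets is clear.

For statement 2 it suffices to consider $i=1$. Any context has a refinement $(xa,y)$ with $a\in\A$. If $S$ misses a refinement $(x',ay')$ of $(x,ay)$, then $S+1$ misses $(x'a,y')$.

Statement 3 holds because every context is the context of some position.
\end{proof}

The next lemma replaces a two-sided context with a one-sided one. It is the place where aperiodicity enters the argument.

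\begin{lem}\label{start}
Let $S$ be sparse and let $(x,y)$ be a context. Then there is a word $V$ with the prefix $y$ such that $xV\in L$ and no occurrence of $V$ belongs to $S$.
\end{lem}

\begin{proof}
Let $(x',y')$ be a refinement of $(x,y)$ missed by $S$. By Lemma~\ref{force}, there is $Y\in L$ with the prefix $y'$ such that every occurrence $n\geq|x'|$ of $Y$ has the context $(x',y')$. No such occurrence belongs to $S$. Fix one of them, say $m$. Since $\uu$ is aperiodic, $T^m\uu$ differs from $T^n\uu$ for all $n<|x'|$. Hence a sufficiently long prefix $V$ of $T^m\uu$ begins with $Y$ and has no occurrence smaller than $|x'|$. This word $V$ has the required properties.
\end{proof}

\begin{lem}\label{step}
If $S$ is sparse, then $S^+$ is sparse.
\end{lem}

\begin{proof}
Fix a kind of blocks. Let $S'$ be the set of all $n$ such that $\uu[m,n)$ is a block of this kind for some $m\in S$. As there are finitely many kinds, it suffices to prove that $S'$ is sparse.

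Let $(x,y)$ be a context. By Lemma~\ref{force}, there is $X\in L$ with the suffix $x$ such that every occurrence of $X$ in $\uu$ is followed by $y$. We will find a word $E\in L$ with the suffix $X$ and an integer $\ell\geq|E|$ with the following property:
\begin{equation}\label{claim}
\begin{array}{l}
\text{no block of the given kind that has length at least $\ell$}\\
\text{and ends with $E$ has an occurrence belonging to $S$.}
\end{array}
\end{equation}
This will complete the proof. Indeed, $(E,y)$ is then a context refining $(x,y)$. By~\eqref{claim}, every element of $S'$ with the context $(E,y)$ lies in $\bigcup_{i<\ell}(S+i)$. This union is sparse, so it misses a refinement of $(E,y)$, and $S'$ misses this refinement too.

\medskip
\emph{Privileged words.} By Lemma~\ref{basic}, there is a privileged word $p\in L$ with the suffix $X$. Lemma~\ref{start}, applied to the context $(\epsilon,p)$, gives a word $V\in L$ with the prefix $p$ and with no occurrence in $S$. By Lemma~\ref{basic} again, there is a privileged word $E\in L$ with the prefix $V$. The word $p$ is a privileged prefix of $E$, and therefore a suffix of $E$. So $E$ ends with $X$. A privileged word ending with $E$ also begins with $E$, and hence with $V$. Thus~\eqref{claim} holds with $\ell=|E|$.

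\medskip
\emph{$\Theta$-palindromes.} Suppose first that $\Theta(t)\notin L$ for some $t\in L$. Choose $E=tzX\in L$. A $\Theta$-palindrome ending with $E$ contains $\Theta(t)$, so it does not occur in $\uu$ at all.

Suppose now that $L$ is closed under $\Theta$. Lemma~\ref{start} gives a word $V\in L$ with the prefix $\Theta(X)$ and with no occurrence in $S$. The word $E=\Theta(V)$ belongs to $L$ and ends with $X$. A $\Theta$-palindrome ending with $E$ begins with $V$. In both cases~\eqref{claim} holds with $\ell=|E|$.

\medskip
\emph{Powers.} Lemma~\ref{start}, applied to the context $(X,\epsilon)$, gives a word $V$ with $XV\in L$ and with no occurrence in $S$. By Lemma~\ref{force}, there is $E\in L$ with the suffix $X$ such that every occurrence of $E$ is followed by $V$. Put $\ell=3\max\{|E|,|V|\}$.

Let $z^j\in L$, with $j\geq2$, have length at least $\ell$ and end with $E$. Write $z^j=z^{\lfloor j/2\rfloor}z^{\lceil j/2\rceil}$. Both parts have length at least $\ell/3$. The first part is a suffix of $z^j$, so it ends with $E$. Therefore the second part begins with $V$. But the second part is also a prefix of $z^j$. Hence $z^j$ begins with $V$, and~\eqref{claim} holds.
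\end{proof}

\begin{prop}\label{key}
Let $\uu$ be an aperiodic word whose prefixes have bounded block length. Then $\uu$ has a recurrent suffix whose language is not predictable.
\end{prop}

\begin{proof}
Let $k$ bound the block length of the prefixes. By Lemma~\ref{koenig}, there is a least $N$ such that $\vv=T^N\uu$ is recurrent. By the same lemma, only finitely many blocks start at each position $m<N$.

In a factorization of a prefix $\uu[0,n)$, $n\geq N$, into blocks, consider the first cut point that is not smaller than $N$. Here $0$ and $n$ count as cut points. This point belongs to a finite set that does not depend on $n$ or on the factorization. Consequently, in the word $\vv$ there is a finite set $S_0$ of positions such that the sets $S_{i+1}=S_i^+$ satisfy $S_k=\N$.

The word $\vv$ is aperiodic and recurrent. If $\LL(\vv)$ were predictable, then $S_k$ would be sparse by Observation~\ref{sparse} and Lemma~\ref{step}. This is impossible, as $\N$ is not sparse.
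\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly, 2 implies 3.

Assume 3 and suppose that $\uu$ is aperiodic. By Proposition~\ref{key}, the word $\uu$ has a recurrent suffix whose language $L$ is not predictable. The block length is bounded on $L$, and therefore on $\overline L$. So it is bounded on the prefixes of the word $\zz$ from Proposition~\ref{dichotomy}. Since $\zz$ has no recurrent suffix, this contradicts Lemma~\ref{koenig}. Thus 3 implies 1.

Finally, let $\uu=sq^\omega$ with $q$ primitive. Each factor of $\uu$ consists of at most $|s|$ letters followed by a prefix of $r^\omega$, where $r$ is one of the finitely many conjugates of $q$. By Lemma~\ref{basic}, the word $r^\omega$ has a privileged factor $p$ beginning with $r$. As $r$ is primitive, it occurs in $r^\omega$ only at multiples of $|r|$. Hence the words $r^ip$ are prefixes of $r^\omega$, and $r^{i+1}p$ is a complete return word of $r^ip$. So all the words $r^ip$ are privileged. A prefix of $r^\omega$ is either shorter than $p$, or equal to some $r^ip$ followed by fewer than $|r|$ letters. In both cases its privileged length is at most $|p|$. Thus 1 implies 2.
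\end{proof}

\section{Privileged length of prefixes}\label{prefixes}

We now ask whether it is enough to bound the length of prefixes in Theorem~\ref{main}. By~\cite{FPZ}, a $k$-power-free word has prefixes of arbitrarily large privileged length. The results above give the same conclusion for two classes of words that may contain arbitrarily high powers.

\begin{thm}\label{positive}
Let $\uu$ be an aperiodic word that is uniformly recurrent or satisfies $\liminf_{n\to\infty}\C_\uu(n)/n<\infty$. Then the block length, and hence the privileged length, of the prefixes of $\uu$ is unbounded.
\end{thm}

\begin{proof}
Otherwise, by Proposition~\ref{key}, the set $\LL(\uu)$ contains a recurrent language that is not predictable. Statement 2 of Proposition~\ref{dichotomy} then contradicts uniform recurrence, and statement 3 gives $\C_\uu(n)/n\to\infty$.
\end{proof}

The assumption on the complexity cannot be relaxed.

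\begin{thm}\label{negative}
Let $f:\N\to\mathbb R$ tend to infinity. There is an aperiodic recurrent word $\uu$ over $\{0,1\}$ such that every prefix of $\uu$ has privileged length at most $5$, and $\C_\uu(n)\leq nf(n)$ for all sufficiently large $n$.
\end{thm}

The word $\uu$ will be a limit of privileged words, each of them a complete return word of the previous one. Between two copies of a word $W$ we insert a list of its privileged factors. The separators are chosen so that the beginning of every item is reached in three steps. From there, one more complete return word leads to any prescribed letter $1$ further on.

Let $W$ be a binary privileged word beginning with $1$, and put $m=|W|$. By Lemma~\ref{basic}, a privileged word begins with $1$ if and only if it ends with $1$. Let $Q_\ell$ be the set of privileged factors of $W$ that have length $\ell$ and begin with $1$. We define finite lists of words $\Lambda_0,\Lambda_1,\ldots,\Lambda_{m-1}$. The list $\Lambda_0$ is empty. If $Q_\ell=\{q_1,\ldots,q_s\}$, then
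$$\Lambda_\ell=\Lambda_{\ell-1},\,q_1,\,\Lambda_{\ell-1},\,q_2,\,\ldots,\,\Lambda_{\ell-1},\,q_s,\,\Lambda_{\ell-1}.$$
In particular, $\Lambda_\ell=\Lambda_{\ell-1}$ if $Q_\ell$ is empty. Write $\Lambda_{m-1}=e_1,\ldots,e_r$ and put $e_{r+1}=W$.

\begin{lem}\label{list}
Let $1\leq i\leq r+1$, and let $q\neq e_i$ be a privileged factor of $e_i$ beginning with $1$. Then there is $h<i$ such that $e_h=q$ and $q$ is not a factor of any of the words $e_{h+1},\ldots,e_{i-1}$.
\end{lem}

\begin{proof}
The list $\Lambda_\ell$ has the following properties, by induction on $\ell$.
\begin{itemize}
\item Each item of length $t$ is immediately preceded by a copy of $\Lambda_{t-1}$.
\item For $q\in Q_1\cup\cdots\cup Q_\ell$, the last item containing $q$ as a factor exists and is equal to $q$.
\end{itemize}
The first property is clear from the definition. For the second one, note that all items have length at most $\ell$. If $|q|=\ell$, the only item containing $q$ is therefore $q$ itself. If $|q|<\ell$, we use the fact that $\Lambda_\ell$ ends with $\Lambda_{\ell-1}$.

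Hence $e_i$ is immediately preceded by a copy of $\Lambda_{|e_i|-1}$, and this is true for $i=r+1$ as well. Since $e_i$ is a factor of $W$, we have $q\in Q_t$ for some $t<|e_i|$. The second property gives $h$.
\end{proof}

For an integer $M\geq m$, put $D_0=M+r$ and $D_i=M+i$ for $1\leq i\leq r$. Define
\begin{equation}\label{extension}
W'=W\,0^{D_0}\,e_1\,0^{D_1}\,e_2\,0^{D_2}\cdots e_r\,0^{D_r}\,e_{r+1}.
\end{equation}
Each of the separators $0^{D_i}$ has length at least $M$. This gives the following fact.

\begin{observation}\label{inside}
If a word of length at most $M$ begins and ends with $1$, then each of its occurrences in $W'$ lies inside the initial copy of $W$ or inside one of the items $e_1,\ldots,e_{r+1}$.
\end{observation}

\begin{lem}\label{four}
The word $W'$ is privileged. Every prefix of $W'$ that is longer than $W$ and ends with $1$ has privileged length at most $4$.
\end{lem}

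\begin{proof}
The items $e_1,\ldots,e_r$ are shorter than $W$. By Observation~\ref{inside}, the word $W'$ is therefore a complete return word of $W$, and so it is privileged.

Let $P_i$ be the prefix of $W'$ that precedes the item $e_i$ in~\eqref{extension}. We claim that its privileged length is at most $3$. For $P_1=W\cdot0^{D_0}$ this is clear. For $2\leq i\leq r+1$, put $d=D_{i-1}\leq D_0$ and write
$$P_i=W\cdot0^{D_0-d}\cdot\bigl(0^d\,e_1\,0^{D_1}\cdots e_{i-1}\,0^d\bigr).$$
The word $e_10^{D_1}\cdots e_{i-1}$ begins and ends with $1$, and all its runs of zeros are shorter than $d$. So the word in parentheses is a complete return word of $0^d$, which proves the claim.

A prefix of $W'$ that is longer than $W$ and ends with $1$ has the form $P_ip$, where $p$ is a prefix of $e_i$ ending with $1$. Let $q$ be the longest privileged suffix of $p$. It begins and ends with $1$, and it occurs in $p$ exactly once by Lemma~\ref{basic}.

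If $q=e_i$, then $P_ip=P_i\cdot q$ and we are done. Otherwise take $h$ from Lemma~\ref{list} and write
$$P_ip=P_h\cdot\bigl(e_h\,0^{D_h}\cdots e_{i-1}\,0^{D_{i-1}}\,p\bigr).$$
By Observation~\ref{inside}, each occurrence of $q$ in the word in parentheses lies inside one of $e_h,\ldots,e_{i-1}$ or inside $p$. There are exactly two such occurrences, the prefix $e_h$ and the suffix of $p$. Hence this word is privileged, and $P_ip$ has privileged length at most $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
Put $W_0=1$, and obtain $W_{j+1}$ from $W_j$ by~\eqref{extension} with a parameter $M=M_j$. Let $N_j$ be the number of ones in $W_j$. The number $N_{j+1}$ is determined by $W_j$ and does not depend on $M_j$. We can therefore choose $M_j\geq|W_j|$ so that
$$f(n)\geq N_{j+1}^2+1\qquad\text{for all } n\geq M_j.$$
The sequence $(M_j)$ is increasing, because $M_{j+1}\geq|W_{j+1}|>M_j$. Let $\uu$ be the infinite word having all $W_j$ as prefixes.

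Each $W_j$ occurs in $\uu$ at least twice, so $\uu$ is recurrent. It contains infinitely many ones and arbitrarily long runs of zeros, so it is aperiodic. By Lemma~\ref{four}, every prefix ending with $1$ has privileged length at most $4$. Any other non-empty prefix is such a prefix followed by a privileged word $0^s$, so its privileged length is at most $5$.

It remains to estimate the complexity. Let $M_j\leq n\leq M_{j+1}$. A factor of length $n$ other than $0^n$ has the form $0^ax0^b$, where $x$ begins and ends with $1$. Suppose that $x$ occurs in $W_{t+1}$ for some $t\geq j+1$. Since $|x|\leq M_t$ and all items used to build $W_{t+1}$ are factors of $W_t$, Observation~\ref{inside} shows that $x$ occurs in $W_t$. By descending induction, $x$ occurs in $W_{j+1}$. Thus there are at most $N_{j+1}^2$ choices for $x$ and at most $n$ choices for $a$. We conclude that
$$\C_\uu(n)\leq1+nN_{j+1}^2\leq nf(n).\qedhere$$
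\end{proof}

\section{Comments}

Saarela~\cite{Sa} proved that if all prefixes of an infinite word have palindromic length at most $k$, then all its factors have palindromic length at most $2k$. No inequality of this kind holds for the privileged length or for the block length. Indeed, the word from Theorem~\ref{negative} has prefixes of privileged length at most $5$, while by Theorem~\ref{main} even the block length of its factors is unbounded.

We close with two questions that our methods do not answer.
\begin{description}
\item[Question 1] What is the least $k$ for which some aperiodic word has all prefixes of privileged length at most $k$? Theorem~\ref{negative} gives $k\leq5$.
\item[Question 2] Lemma~\ref{step} gives no explicit rate. How fast must the maximal privileged length of factors of length at most $n$ grow in an aperiodic uniformly recurrent word, in terms of its recurrence function?
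\end{description}

\end{document}
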